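# Simulating the clean posterior from corrupted data: sharp thresholds for arbitrary priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** An adversary inspects n observations and replaces k of them. We ask when one can still produce draws that are close in total variation to draws from the exact Bayes posterior of clean data. We prove a finite-sample bound that needs no smoothness, convexity or conjugacy of the prior and no Gaussian approximation. In regular models of effective dimension D, discarding o(n) observations at random raises the number of tolerable outliers from √(n/D) to min(√n, n/D). For √n ≪ k ≪ n/D, one can simulate the posterior of about (n/k)² clean observations. For α-Hölder densities with α ≥ 1, the threshold is n^{α/(2α+1)}. These thresholds are sharp up to logarithms. For logistic regression we also give a polynomial-time filter that works for arbitrary priors.

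## 1. Introduction

Let X=(X₁,…,Xₙ) be i.i.d. from a law P with density p. We observe Y, which differs from X in at most k coordinates chosen with full knowledge of X. Throughout, 1≤k≤n/2,

$$\eta=k/n,\qquad L=\log(e/\eta).$$

We are given densities $p_\theta$ and a prior Π. A robust posterior should do more than concentrate near the truth. It should deliver the inference that Bayes' rule would have delivered on clean data.

### Previous results

- The median posterior of Minsker, Srivastava, Lin and Dunson [1] splits the data into more than 2k blocks. It contracts at the rate of a single block, which holds fewer than n/k observations.
- The ρ-posterior of Baraud and Birgé [2] and its variant by Khribch and Alquier [3] contract at the full-sample Hellinger rate plus √η. Agreement with the Bayes posterior is proved in [2] for uncontaminated regular models.
- Minsker and Yao [4] prove a Bernstein–von Mises theorem for a robust posterior, in fixed dimension and without outliers. Yan et al. [5] treat variational posteriors in smooth parametric models. Bhatia et al. [6] give Wasserstein bounds under strong log-concavity.
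- Chen, Ding, Majid and McKelvie [7] treat Gaussian means and linear regression with Gaussian priors. They recover the clean empirical mean in ℝᵈ with error $\tilde O(\eta+\sqrt{\eta d/n})$, which is optimal [8]. In polynomial time their error is $\tilde O(\eta+\eta^{1/2}(d/n)^{1/4})$. Up to logarithms, this recovers the conjugate posterior for k ≪ min(√n, n/d), and efficiently for k ≪ √(n/d). They ask whether robust posterior sampling is possible for other priors.

### What is new

We answer this question for general priors and for a large class of high-dimensional and nonparametric models. Up to logarithms, the results are as follows.

| Model | Clean sample size simulated | Condition |
|---|---|---|
| Local log-likelihood ratios of sub-Gaussian size r | exactly n | k ≪ 1/r |
| Regular, effective dimension D | (1−o(1))n | k ≪ min(√n, n/D) |
| Regular, with √n ≪ k ≪ n/D | n′ | n′ ≪ (n/k)² |
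| α-Hölder densities, α ≥ 1 | (1−o(1))n | k ≪ n^{α/(2α+1)} |

Each condition is necessary for some model and prior in its class. The median posterior is informative only when n/k ≫ D. Throughout that range we replace its effective sample size n/k by min(n, (n/k)²), and we replace a contraction rate by a total variation guarantee.

The procedure combines two known devices: bagged posteriors [9, 10] and selection of a resilient subset [11]. Bagging is known to be stable under deletion of one typical observation [12]. The main step here is to prove stability under the *worst* deletion of k observations, at the optimal k.

## 2. Results

### The procedure

Fix q∈(0,1], put n′=qn, and fix a number of draws M. Let S⊂[n] contain each index independently with probability q. The set S is drawn after the corruption. For A⊂[n] define

$$\nu_A(Y)=E_S\big[\Pi(\cdot\mid Y_{A\cap S})^{\otimes M}\big],$$

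where an undefined posterior is replaced by the prior.

The target is $\nu(X)=\nu_{[n]}(X)$, the law of M draws from the exact posterior of a clean random subsample. For q=1 this is the full clean posterior. The error of a procedure with output law Q(Y) is

$$\Delta=E\sup_Y \mathrm{TV}\big(Q(Y),\nu(X)\big),$$

where the supremum runs over all k-corruptions of X. Any credible set, test or decision computed from the M draws then has the same joint law with X as its clean counterpart, up to Δ. In particular, its frequentist coverage changes by at most Δ.

> **Procedure.** Among sets A with |A|≥n−k, choose Â to minimize
> $$\max_{|K|\le k}\mathrm{TV}\big(\nu_A(Y),\nu_{A\setminus K}(Y)\big).$$
> Draw S, and output M draws from the ordinary posterior $\Pi(\cdot\mid Y_{\hat A\cap S})$.

### Assumptions

Norms of functions are taken under P, with $\|f\|_{\psi_a}=\inf\{c:Pe^{|f/c|^a}\le2\}$. We write ρf for ∫f dρ and assume that all suprema are measurable.

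Fix a set Θ₀ with Π(Θ₀)>0, thought of as the neighbourhood on which clean posteriors concentrate. The procedure does not use Θ₀. Let 𝒜={A : |A|≥n−2k}, so that $|\mathcal A|\le e^{2kL}$, and put

$$\delta=E\max_{A\in\mathcal A}E_S\,\Pi(\Theta_0^c\mid X_{A\cap S}).$$

Lemma 8 bounds δ under the usual entropy and prior mass conditions.

**(A)** For θ∈Θ₀, $\ell_\theta:=\log(p_\theta/p)=g_\theta+t_\theta$ with $\|g_\theta\|_{\psi_2}\le r$ and $\|t_\theta\|_{\psi_1}\le r^2$, where r²L≤1/16.

**(B)** For some ε with ε²≥ηL and independent random signs $\omega_j$,

$$\sup_{\theta\in\Theta_0}\big(\mathrm{KL}(P\|P_\theta)+P|t_\theta|\big)\le\varepsilon^2,\qquad E\sup_{\theta\in\Theta_0}\Big|\sum_{j\le n}\omega_jg_\theta(X_j)\Big|\le n\varepsilon^2 .$$

Let ℋ be the set of functions $\int g_\theta\,dm(\theta)$, where m is a signed measure on Θ₀ with |m|(Θ₀)≤1. Define the modulus

$$\kappa(\sigma)=\sup\{\|h\|_{\psi_2}:h\in\mathcal H,\ \|h\|_2\le\sigma\}.$$

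**Theorem 1.** There is a universal constant C with the following properties.

(a) Under (A), for every q∈(0,1],
$$\Delta\le C\Big[M\delta+\big(M\eta n'\,r\sqrt L\big)^{1/2}\Big].$$

(b) Under (A) and (B), for every q<1 and b∈(0,1],
$$\Delta\le C\Big[M\delta+\big(M\eta n'(b+r^2L)\big)^{1/2}+\frac{L\,\kappa(\sigma)^2}{b^2}\Big],\qquad \sigma^2=\frac{1/n'+b\varepsilon^2}{1-q}.$$

Part (a) with q=1 gives the first row of the table. Part (b) replaces the posterior radius r by roughly κ(1/√n′), which can be far smaller.

### Consequences

In the next two corollaries, M is fixed, q is bounded away from 1, and ηn′→∞. When the hypotheses hold for every fixed q<1, a diagonal argument allows q→1 and M→∞ slowly.

Call a sequence of problems *regular of dimension D* if (A) and (B) hold with

$$\delta\to0,\qquad r\lesssim\varepsilon,\qquad \varepsilon^2\lesssim D/n'+\eta L,\qquad \kappa(\sigma)\lesssim\sigma .$$

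**Corollary 2.** Suppose that $\eta L(\sqrt{n'}+D)\to0$. Then Δ→0 for regular problems of dimension D. These include the following, where θ* is the true parameter.

1. *Sparse logistic regression.* The design is N(0,I_d), with d arbitrary. The parameter set Θ∋θ* consists of the s-sparse vectors in a ball of fixed radius. The prior is any law on Θ with $\Pi(|\theta-\theta^*|^2\le D/n')\ge e^{-D}$, where D≥s log(2dn′).
2. *Gaussian means.* The model is N(θ,I_d), the prior is N(0,I_d), |θ*|≤1 and D=d.

The first example needs no minimum signal strength, and its posterior may be discrete or multimodal.

**Corollary 3.** Let α≥1, and let Θ∋p be the set of densities on [0,1] whose logarithms lie in a fixed α-Hölder ball centred at 0. Put $\varepsilon_n=n^{-\alpha/(2\alpha+1)}$. Let Π be any prior on Θ such that, for some constant c,
$$\Pi(\|\ell_\theta\|_2\le c\varepsilon_n)\ge e^{-cn\varepsilon_n^2}.$$
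If q<1 is fixed and $k=o(n^{\alpha/(2\alpha+1)}/\log n)$, then Δ→0.

**Theorem 4 (lower bounds).** In each case below, every procedure has Δ≥1/2−o(1) for some true parameter.

1. The Gaussian problem of Corollary 2, when η√n′→∞.
2. The same problem, when q≥1/2, d≤n and ηd→∞.
3. The problem of Corollary 3 with a suitable prior, when $k/n^{\alpha/(2\alpha+1)}\to\infty$.
4. A suitable regular problem with q=1, r=2a, δ=0 and D=na². Here $a=a_n$ is any sequence with a√n→∞, a² log n→0 and ka→∞.

Part 4 shows that discarding some data is necessary. For D=√n, the full clean posterior can be unrecoverable once k ≫ n^{1/4}. Yet the posterior of a random 99% of the clean data can be simulated whenever k=o(√n/log n).

The selection of Â is an exhaustive search. For logistic regression it can be replaced by the following O(n²d) filter, which uses neither the prior nor k. Pairwise inner products were used for robust mean testing in [13].

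> **Filter.** Delete each row with $|x_i|^2>9d$. While two remaining rows satisfy $|x_i\cdot x_j|>9\sqrt{d\log n}$, delete both. Let Â be the set of remaining rows.

**Theorem 5.** In the logistic problem of Corollary 2, let s=d≥log n and D=O(d log n). Fix q∈[1/2,1) and M. If
$$(d+k)(d+k\sqrt d)\log^3n=o(n),$$
then Δ→0 when Â is chosen by the filter.

For d≤n^{1/3} this allows $k=o\big(\sqrt n/(d^{1/4}\log^{3/2}n)\big)$. Any exact sampler, serial or distributed, can be run on the retained data.

## 3. Proof of Theorem 1

In this section, ≲ hides universal constants.

### Reduction to deletions

Let $U=\max_{A\in\mathcal A}\mathrm{TV}(\nu_A(X),\nu(X))$, and let A* be the set of uncorrupted indices. The criterion in the procedure is at most 2U at A*, and hence also at Â. Therefore
$$\mathrm{TV}\big(\nu_{\hat A}(Y),\nu_{\hat A\cap A^*}(Y)\big)\le2U.$$
The set Â∩A* is uncorrupted and lies in 𝒜, so Δ≤3EU.

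Conditioning the prior on Θ₀ changes EU by at most 2Mδ. From now on we assume Π(Θ₀)=1.

### Adding one observation

For a probability ρ on Θ₀, let $\rho^x\propto e^{\ell_\theta(x)}\rho$. For $\varphi:\Theta_0^M\to[0,1]$ put

$$\lambda_\rho(x)=\mathrm{KL}(\rho\|\rho^x)=\log\rho e^{\ell(x)}-\rho\ell(x),\qquad w_\rho(x)=\lambda_\rho(x)+\rho|t(x)|,$$

$$f_{\rho,\varphi}(x)=\mathrm{Cov}_{\rho^{\otimes M}}\Big(\varphi,\sum_{i\le M}g_{\theta_i}(x)\Big).$$

Note that $f_{\rho,\varphi}\in M\mathcal H$.

**Lemma 6.**

(i) $|(\rho^x)^{\otimes M}\varphi-\rho^{\otimes M}\varphi-f_{\rho,\varphi}(x)|\le3Mw_\rho(x)$.

(ii) Under (A), $\|w_\rho\|_{\psi_1}\le11r^2$.

(iii) Under (A) and (B), $Pe^{w_\rho}\le e^{4\varepsilon^2}$.

*Proof.* (i) Let $R=\rho^{\otimes M}$, $R'=(\rho^x)^{\otimes M}$ and $\zeta=\sum_i\ell_{\theta_i}(x)-M\rho\ell(x)$. Put $\lambda=\log Re^\zeta=M\lambda_\rho(x)$. Then

$$R'\varphi-R\varphi=e^{-\lambda}R(\varphi\zeta)+e^{-\lambda}R\big[(\varphi-R\varphi)(e^\zeta-1-\zeta)\big].$$

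The last term is at most $1-e^{-\lambda}$ in absolute value. Since Rζ=0,
$$|R(\varphi\zeta)|\le R\zeta_+\le\log(1+e^\lambda)\le1+\lambda.$$
Hence
$$|R'\varphi-R\varphi-R(\varphi\zeta)|\le(1-e^{-\lambda})(2+\lambda)\le3\lambda.$$
Finally, $|R(\varphi\zeta)-f_{\rho,\varphi}(x)|\le M\rho|t(x)|$.

(ii) Put $\bar g=g-\rho g$, so that $\|\bar g_\theta\|_{\psi_2}\le2r$. The nonnegative variables
$$G_1=\log\rho e^{\bar g^2/(4r^2)},\qquad G_2=\log\rho e^{|t|/r^2}$$
satisfy $Pe^{G_i}\le2$. By Cauchy–Schwarz,

$$w_\rho\le\tfrac12\log\rho e^{2\bar g}+\tfrac12\log\rho e^{2|t|}+2\rho|t|.$$

Apply $e^z\le z+e^{z^2}$ to the first term, and then Jensen's inequality to all three terms, using 16r²≤1. This gives $w_\rho\le8r^2G_1+3r^2G_2$.

(iii) Since $Pe^{\ell_\theta}\le1$, Jensen's inequality and (B) give $Pw_\rho\le\varepsilon^2$. Let c=11r²≤1/L. We have $e^w\le1+2w$ for w∈[0,1], and $e^w\le e^{w/c}e^{1-L}$ for w>1. Thus
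$$Pe^{w_\rho}\le1+2\varepsilon^2+2\eta\le e^{4\varepsilon^2}.\qquad∎$$

### Random subsampling makes every influence function small

For A∈𝒜 write $\rho_S=\Pi(\cdot\mid X_{A\cap S})$ and $f_{A,\varphi}=E_Sf_{\rho_S,\varphi}$. This function lies in Mℋ, so its ψ₂ norm is always at most Mr.

**Lemma 7.** Assume (A), (B) and q<1. Except on an event of probability ≲ Lκ(σ)²/b²,
$$\|f_{A,\varphi}\|_{\psi_2}\le Mb/\sqrt L\quad\text{for all }A\in\mathcal A\text{ and all }\varphi:\Theta_0^M\to[0,1].$$

*Proof.* Define

$$\mathcal R=E_\omega\sup_{\theta}\Big|\sum_{j\le n}\omega_jg_\theta(X_j)\Big|,\qquad W=\max_{A\in\mathcal A}E_S\sum_{j\in A\setminus S}w_{\rho_S}(X_j),$$

$$Z=\sup_{h\in\mathcal H}\sum_{j\le n}\big[P(h^2\wedge b^2)-h(X_j)^2\wedge b^2\big].$$

By (B), Eℛ≤nε². Symmetrization and the contraction inequality [14] give EZ≤4bnε².

Given S, the observations indexed by A∖S are independent of $\rho_S$. So Jensen's inequality and Lemma 6(iii) give $Ee^W\le|\mathcal A|e^{4n\varepsilon^2}$, and hence EW≤6nε².

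*Step 1: Bessel's inequality.* Fix X, A and φ. Write
$$f=f_{A,\varphi},\quad f_S=f_{\rho_S,\varphi},\quad G(S)=\rho_S^{\otimes M}\varphi,\quad \xi_j=1\{j\in S\}.$$
Let $d_j=E_S[G\mid\xi_j=1]-E_S[G\mid\xi_j=0]$. The variables $\xi_j-q$ are orthogonal and 0≤G≤1, so

$$q(1-q)\sum_jd_j^2\le\operatorname{Var}_SG\le\tfrac14.\tag{1}$$

For j∈A we have $d_j=(1-q)^{-1}E_S[(1-\xi_j)(G(S\cup\{j\})-G(S))]$. Apply Lemma 6(i) and write $1-\xi_j=(1-q)-(\xi_j-q)$. This gives

$$\Big|f(X_j)-d_j-\frac{E_S[(\xi_j-q)f_S(X_j)]}{1-q}\Big|\le\frac{3M}{1-q}E_S\big[(1-\xi_j)w_{\rho_S}(X_j)\big].\tag{2}$$

Let $a_j\in[-1,1]$, j∈A, be numbers that do not depend on S. Since $f_S\in M\mathcal H$, symmetrization and contraction give

$$E_S\sum_{j\in A}a_j(\xi_j-q)f_S(X_j)\le M\,E_S\sup_\theta\Big|\sum_{j\in A}a_j(\xi_j-q)g_\theta(X_j)\Big|\le M\mathcal R.$$

Together with (1) and (2), this yields

$$\sum_{j\in A}a_jf(X_j)\le\frac{|a|}{2\sqrt{q(1-q)}}+\frac{M(\mathcal R+3W)}{1-q},\tag{3}$$

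where |a| is the Euclidean norm.

*Step 2: from the sample to the population.* Suppose $\|f\|_{\psi_2}>Mb/\sqrt L$. Scale f/M down to obtain h∈ℋ with $\|h\|_{\psi_2}=b/\sqrt L$.

Let $a_j$ be $h(X_j)/b$ clipped to [−1,1]. Then $a_jh(X_j)\ge ba_j^2$, so (3) gives
$$b|a|^2\le\frac{|a|}{2\sqrt{q(1-q)}}+\frac{\mathcal R+3W}{1-q}.$$
It follows that

$$\sum_{j\in A}h(X_j)^2\wedge b^2=b^2|a|^2\le\frac1{4q(1-q)}+\frac{2b(\mathcal R+3W)}{1-q}.$$

The indices outside A add at most 2kb² to this sum. The sub-Gaussian tail of h gives $P(h^2-b^2)_+\le2b^2e^{-L}\le\eta b^2$. Therefore

$$\|h\|_2^2\le\Sigma^2:=\frac1{4n'(1-q)}+\frac{2b(\mathcal R+3W)}{n(1-q)}+\frac Zn+3\eta b^2.\tag{4}$$

The variable Σ does not depend on A or φ, and EΣ²≲σ². Since ℋ is star-shaped,
$$b/\sqrt L\le\kappa(\Sigma)\le\kappa(\sigma)\max(1,\Sigma/\sigma).$$
Squaring and applying Markov's inequality proves the lemma. ∎

### Restoring the deleted observations

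Fix A∈𝒜 with complement {i₁,…,i_m}, where m≤2k. Put $A_j=A\cup\{i_1,\dots,i_j\}$ and $\mu_j=\nu_{A_j}(X)$. Identify measures with their densities with respect to $\Pi^{\otimes M}$. We use the potential

$$\Psi(\mu)=\frac14\int\frac{(\mu-\mu_0)^2}{\mu+\mu_0}=\int\frac{\mu_0^2}{\mu+\mu_0}-\frac12 .$$

By Cauchy–Schwarz, TV(μ,μ₀)²≤2Ψ(μ).

For probability densities μ and μ′, put $\varphi=1-\mu_0^2/(\mu+\mu_0)^2$, which takes values in [0,1]. Direct algebra gives

$$\Psi(\mu')-\Psi(\mu)=\int\varphi\,(\mu'-\mu)+\int\frac{\mu_0^2(\mu'-\mu)^2}{(\mu+\mu_0)^2(\mu'+\mu_0)}.$$

The last integral is at most
$$\int\frac{(\mu'-\mu)^2}{\mu+\mu'}\le2\int(\sqrt{\mu'}-\sqrt\mu)^2\le2\,\mathrm{KL}(\mu\|\mu').$$

Apply this with $\mu=\mu_{j-1}$ and $\mu'=\mu_j$. With $\rho_S=\Pi(\cdot\mid X_{A_{j-1}\cap S})$, we have

$$\mu_j=(1-q)\mu_{j-1}+q\,E_S\big(\rho_S^{X_{i_j}}\big)^{\otimes M}.$$

Lemma 6(i) and the joint convexity of KL now give

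$$\Psi(\mu_j)-\Psi(\mu_{j-1})\le q\big[f_j(X_{i_j})+5Mw_j(X_{i_j})\big],\tag{5}$$

where $f_j=f_{A_{j-1},\varphi}$ and $w_j=E_Sw_{\rho_S}$.

The functions $f_j$ and $w_j$ depend only on $X_{A_{j-1}}$, which is independent of $X_{i_j}$. With the convention 0/0=0, set

$$V_A=\sum_j\frac{f_j(X_{i_j})^2}{\|f_j\|_{\psi_2}^2},\qquad V_A'=\sum_j\frac{w_j(X_{i_j})}{11r^2}.$$

Successive conditioning and Lemma 6(ii) show that $Ee^{V_A}$ and $Ee^{V'_A}$ are at most $2^{2k}$. Since $|\mathcal A|\le e^{2kL}$, the maxima $V=\max_AV_A$ and $V'=\max_AV'_A$ have expectations at most 4kL.

Let $F=\sup_{A,\varphi}\|f_{A,\varphi}\|_{\psi_2}$. Summing (5) over j gives

$$U^2\le2q\big[F\sqrt{2kV}+55Mr^2V'\big].$$

Recall that qk=ηn′. For (a), use F≤Mr and r²L≤r√L, and take expectations. For (b), use F≤Mb/√L outside the exceptional event of Lemma 7, and U≤1 on that event. ∎

## 4. Proofs of the corollaries

The next lemma is the testing argument of Ghosal, Ghosh and van der Vaart [15], followed by a union bound. Let H denote the Hellinger distance, normalized so that H≤1.

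**Lemma 8.** Let η≤1/48 and ε₀²≥13ηL. Suppose that Θ₁ is covered by at most $e^{n'\varepsilon_0^2}$ Hellinger balls of radius ε₀, and that

$$\Pi(\Theta_1^c)\le e^{-5n'\varepsilon_0^2},\qquad\Pi\big(\theta:P(p/p_\theta)\le e^{\varepsilon_0^2}\big)\ge e^{-n'\varepsilon_0^2}.$$

If $\Theta_0\supset\{\theta\in\Theta_1:H(P_\theta,P)\le7\varepsilon_0\}$, then

$$E\,\Pi(\Theta_0^c\mid X_1,\dots,X_j)\le4e^{-n'\varepsilon_0^2}\qquad(n'/4\le j\le2n').\tag{6}$$

Moreover, (6) implies $\delta\le7e^{-\eta n'}$.

*Proof.* Each covering ball that meets Θ₁∖Θ₀ lies at distance at least 5ε₀ from P. The Le Cam–Birgé test against such a ball has both errors at most $e^{-25j\varepsilon_0^2}\le e^{-5n'\varepsilon_0^2}$ (see [15, §7]). The maximum of these tests has level at most $e^{-4n'\varepsilon_0^2}$.

On acceptance, the posterior numerator $\int_{\Theta_0^c}\prod_i(p_\theta/p)(X_i)\,d\Pi$ has expectation at most $2e^{-5n'\varepsilon_0^2}$. By Jensen's inequality, the reciprocal of the denominator has expectation at most $e^{3n'\varepsilon_0^2}$. So the denominator exceeds $e^{-4n'\varepsilon_0^2}$ except with probability $e^{-n'\varepsilon_0^2}$. This proves (6).

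Fix A∈𝒜. By Chernoff bounds, n′/2≤|S|≤2n′ and |S∖A|≤12ηn′, except with probability $2e^{-n'/8}+2^{-12\eta n'}$. On this event, A∩S is obtained from S by at most 12ηn′ deletions. There are at most $e^{12\eta n'L}$ such subsets of S, and each has size at least n′/4. Summing (6) over them gives

$$\delta\le2e^{-n'/8}+2^{-12\eta n'}+4e^{12\eta n'L-n'\varepsilon_0^2}\le7e^{-\eta n'}.\qquad∎$$

**Proof of Corollary 2.** In Theorem 1(b), take $b=\tau(\sqrt{L/n'}+L\varepsilon^2)$, where τ→∞ slowly. Then Lκ(σ)²/b²≲1/τ, and

$$\eta n'(b+r^2L)\lesssim\tau\big(\eta L\sqrt{n'}+\eta LD+(\eta L)^2n'\big)\to0.$$

In particular b≤1 eventually, and Δ→0.

For the examples, put u=θ−θ*. Let ε₀² be a large multiple of D/n′+ηL, so that ε₀²L→0. Let Θ₀={θ∈Θ : |u|≤C₁ε₀} with C₁ large.

*Logistic regression.* Let $m^*(x)$ be the true conditional mean of y∈{0,1}. Taylor's formula gives

$$g_\theta=(y-m^*(x))\,x\cdot u,\qquad|t_\theta|\le(x\cdot u)^2/8.$$

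So (A) and the first part of (B) hold with r≍ε≍ε₀.

Every element of ℋ has the form $(y-m^*(x))\,x\cdot v$, and its ψ₂ and L² norms are both of order |v|. Thus κ(σ)≲σ. Since u is 2s-sparse, the Rademacher average in (B) is

$$\lesssim\varepsilon_0\sqrt s\;E\Big\|\sum_j\omega_j(y_j-m^*(x_j))x_j\Big\|_\infty\lesssim\varepsilon_0\sqrt{sn\log(2d)}\lesssim n\varepsilon_0^2 .$$

On a ball of fixed radius, Hellinger and Euclidean distances are equivalent, uniformly in d. Indeed, the Bernoulli Hellinger distance is Lipschitz in the logit, and bi-Lipschitz on bounded sets of logits. So the log covering number of Θ at radius ε₀ is ≲ s log(2dn′).

Also $P(p/p_\theta)\le Ee^{(x\cdot u)^2/4}\le e^{|u|^2}$ for |u|≤1. Lemma 8 therefore applies with Θ₁=Θ.

*Gaussian means.* Take $g_\theta=u\cdot(x-\theta^*)$ and $t_\theta=-|u|^2/2$. Then κ(σ)≲σ, and the Rademacher average is ≲ ε₀√(nd). A posterior draw based on j observations, minus θ*, is Gaussian with mean of norm at most 1/j and covariance at most 2I/j. So (6) follows from Gaussian concentration. ∎

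**Proof of Corollary 3.** Put β=2α/(2α+1), so that β∈[2/3,1). Let ε₀² be a large multiple of $n^{\beta/2-1}$. This dominates both $\varepsilon_n^2=n^{-\beta}$ and ηL.

On Θ, the squared Hellinger distance, the KL divergence and the χ² divergence are all comparable to $\|\ell_\theta\|_2^2$. The sup-norm entropy at radius z is ≲ $z^{-1/\alpha}$. So Lemma 8 applies with $\Theta_0=\{\|\ell_\theta\|_2\le C_1\varepsilon_0\}$.

Take g=ℓ and t=0. The bracketing maximal inequality [16, Lemma 3.4.2] bounds the Rademacher average by a multiple of
$$\sqrt n\,\varepsilon_0^{1-1/(2\alpha)}+\varepsilon_0^{-1/\alpha}\lesssim n\varepsilon_0^2.$$
So (B) holds with ε≍ε₀.

The class ℋ lies in a Hölder ball, on which $\|h\|_\infty\lesssim\|h\|_2^\beta$. Hence $\kappa(\sigma)\lesssim\sigma^\beta$, and (A) holds with $r\asymp\varepsilon_0^\beta$.

Choose $b=n^{-\beta/2}\log n$. Then σ²≲(log n)/n, and

$$L\kappa(\sigma)^2/b^2\lesssim(\log n)^{\beta-1},\qquad kb\to0,\qquad kr^2L\lesssim n^{\beta(\beta-1)/2}.$$

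Theorem 1(b) gives Δ→0. ∎

## 5. Proof of Theorem 4

It suffices to take M=1. In each case we couple two clean samples X and X′ so that:

- they differ in at most k rows with probability tending to one;
- TV(ν(X),ν(X′))→1 in probability.

The data set X′ is then both clean and a corruption of X, and no output can be close to both targets. The couplings in parts 1 and 2 are those used for point estimators in [8].

**Part 1.** Take θ=0 and θ′=ηe₁, and couple each row maximally. The number of differing rows is binomial with mean at most 0.4k, and k→∞. The first coordinate of a draw from the target lies within $O_P(n'^{-1/2})=o_P(\eta)$ of its true value. This separates the two targets.

**Part 2.** Take θ=0, and obtain X′ by resampling the first k rows. The hypotheses force k,d→∞. Put $v=\sum_{i\le k}(X_i-X_i')$.

A draw from ν(X) is a positive multiple of $\sum_{i\in S}X_i+\sqrt{|S|+1}\,Z_0$, where Z₀ is standard Gaussian. The inner product of this vector with v is

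$$(1+o_P(1))\,qkd+O_P(\sqrt{kdn}).$$

Since kd/n→∞, it is positive with probability tending to one. By symmetry, it is negative with probability tending to one under ν(X′).

**Part 3.** Let ψ be a small, nonzero, smooth function supported in [0,1] with integral zero. Put $z=\eta^{1/(\alpha+1)}$. Take the uniform prior on the two densities 1 and $1+z^\alpha\psi(x/z)$.

Their total variation distance is at most η/2, so maximal coupling changes at most k rows with probability tending to one. Their squared Hellinger distance is of order $z^{2\alpha+1}\gg1/n$, so each target concentrates on its own true density.

**Part 4.** Choose λ with $\max(1/k,n^{-1/2})\ll\lambda\ll a$. Let T be a sum of n random signs, and put t₀=λn and N=⌈1/Pr(T≥t₀)⌉. By moderate deviations, log N≍nλ²=o(na²).

Consider the model $p_\theta(x)\propto e^{\theta\cdot x}$ on $\{\pm1\}^N$, with true parameter 0. The prior puts mass $e^{-na^2}$ at 0 and spreads the rest uniformly over $ae_1,\dots,ae_N$.

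Take Θ₀=Θ, with $g=ax_j$ and t=−log cosh a at $\theta=ae_j$. Hoeffding's inequality gives κ(σ)≲σ and bounds the Rademacher average by $a\sqrt{2n\log(2N)}=o(na^2)$. So the problem is regular, with r=2a and D=na².

Let $T_j$ be the column sums of X. The posterior weight of $ae_j$ is proportional to $e^{aT_j}$. From Pr(T=t+2)/Pr(T=t)=(n−t)/(n+t+2) we obtain

$$\frac{\Pr(T\ge t_0+z/\lambda)}{\Pr(T\ge t_0)}\to e^{-z}\quad\text{for each real }z.$$

The same formula shows that this ratio is $O(e^{2|z|})$, uniformly for z≤0.

Hence the points $\lambda(T_j-t_0)$ converge to a Poisson process with intensity $e^{-z}dz$, and $\sum_je^{3\lambda(T_j-t_0)}=O_P(1)$. In particular, the gap γ between the two largest sums is of exact order 1/λ in probability.

Since a≥3λ eventually, the posterior odds of all other columns against the top column are $e^{-a\gamma}O_P(1)\to0$. The odds of θ=0 against the top column are at most $2Ne^{-na^2/2}\to0$. So the posterior concentrates on the top column.

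Now exchange the two largest column sums, breaking ties at random. To do so, flip γ/2 uniformly chosen entries of the appropriate sign in each of the two columns. The resulting X′ has the same law as X, because the sums are exchangeable and each column is uniform given its sum. At most $\gamma=o_P(k)$ rows change, and the posterior moves to a different point. ∎

## 6. Proof of Theorem 5

Use the notation of the logistic example, with ε₀² a large multiple of (d+k)(log n)/n. Put $\Gamma=9d+9k\sqrt{d\log n}$. The hypothesis gives

$$k\Gamma=o(n),\qquad\Gamma\varepsilon_0^2\to0,\qquad\varepsilon_0^2\sqrt{nL}\to0.\tag{7}$$

**The filter.** By Gaussian tail bounds, with probability tending to one no clean row and no pair of clean rows violates the thresholds. Each deleted pair then contains an outlier. So Â=A∪O, where A∈𝒜 is uncorrupted and O consists of at most k outliers.

Gershgorin's theorem gives $\sum_{i\in O}(x_i\cdot u)^2\le\Gamma|u|^2$. Hence the log-likelihood ratio of the rows in O∩S is at most $\sqrt{k\Gamma}\,|u|$ in absolute value. It also has the form

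$$v\cdot u+e(u),\qquad|v|\le\sqrt{k\Gamma},\qquad|e(u)|\le\Gamma|u|^2/8.$$

**Localization.** Apply (6) at each radius $2^j\varepsilon_0$, and then use Markov's inequality and a union bound. With probability tending to one over (X,S),

$$\Pi\big(|u|>2^jC_1\varepsilon_0\mid X_{A\cap S}\big)\le e^{-4^jn'\varepsilon_0^2/2}\quad\text{for all }A\in\mathcal A\text{ and }j\ge0.$$

By (7), the outliers change the log-likelihood by only o(√n)|u|. Summing over the dyadic shells shows that $\Pi(\Theta_0^c\mid Y_{\hat A\cap S})\to0$, uniformly over corruptions.

So we may restrict the prior to Θ₀. There e(u)=o(1) uniformly by (7), and we may drop it.

**The linear term.** Condition on O∩S, which fixes v. For z∈[0,1], let $\nu^z$ be the measure $\nu_A(X)$ computed with the prior on Θ₀ proportional to $e^{z\,v\cdot u}\Pi$. For φ with values in [0,1],

$$\frac d{dz}\nu^z\varphi=v\cdot m_z,\qquad m_z=E_S\,\mathrm{Cov}\Big(\varphi,\sum_{i\le M}u_i\Big).$$

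For this prior, the function $f_{A,\varphi}$ equals $(y-m^*(x))\,x\cdot m_z$. Its ψ₂ norm is of order $|m_z|$.

The derivation of (4) is deterministic, and it involves the prior only through W. By (7), $|\ell_\theta(X_j)|\le|x_j\cdot u|\le1$ on Θ₀ for every clean row. So for every ρ on Θ₀,

$$w_\rho(X_j)\le\rho(e^\ell-1-\ell)+\rho|t|\le2\rho\big[(x_j\cdot u)^2\big].$$

The clean design matrix has operator norm $O_P(\sqrt n)$. Therefore $W=O_P(n\varepsilon_0^2)$, simultaneously for all priors on Θ₀.

Apply the proof of Lemma 7 with $b=\tau\sqrt{L/n}$, where τ→∞ slowly. By (7), $\Sigma=o_P(b/\sqrt L)$. So with probability tending to one, $|m_z|\lesssim\tau/\sqrt n$ uniformly in A, φ, v and z. Hence
$$\mathrm{TV}(\nu^1,\nu^0)\lesssim\tau\sqrt{k\Gamma/n}\to0.$$

Finally, TV(ν⁰,ν(X))≤U+o(1). The bound of Section 3, with the same b, gives EU→0. ∎

## 7. Limitations

- The general procedure takes exponential time and needs an upper bound on k. Theorem 5 is efficient, but it covers one model and loses a factor of at least d^{1/4} in the threshold.
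- The upper and lower bounds differ by logarithmic factors.
- We prove that ηD ≪ 1 is necessary only when at least half of the data is kept.
- When k ≫ √n, a point estimator can be more accurate than the posterior of (n/k)² observations. Our lower bounds concern simulation of the posterior.
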